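# Sharp Gevrey–Whitney regularity of invariant tori in reversible systems with arbitrary Floquet matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sevryuk proved that Whitney $C^\infty$ families of reducible Diophantine tori persist in the reversible context 2 of KAM theory, provided the normal matrix is nonsingular. We prove persistence for an involution of any signature, any Floquet matrix and Bruno frequencies, under a transversality condition that is also necessary for Lipschitz persistence. For Diophantine exponent $\tau$, the family is Gevrey of index $\tau+2$ in the frequencies and of index $\nu\tau+1$ in the Floquet matrix, where $\nu$ is an eigenvalue multiplicity. Neither index can be lowered.

## 1. Known results and new results

Let $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$, $n\ge1$, and let $\mathbb T_\rho$ be its complex neighbourhood $\{|\operatorname{Im}x_i|<\rho\}$. For integer vectors, $|k|=\sum|k_i|$. Fix an involutive real $N\times N$ matrix $R$ and put
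$$G(x,z)=(-x,Rz),\qquad \mathfrak g_\pm=\{M\in\mathbb R^{N\times N}:MR=\pm RM\}.$$
A vector field $X$ is *reversible* if $G^*X=-X$, where $\Phi^*X=(D\Phi)^{-1}X\circ\Phi$. *Context 2* is the case $\dim\operatorname{Fix}R<\dim\operatorname{Fix}(-R)$, and *context 1* is the opposite case.

We use changes of variables
$$\Phi(\theta,\zeta)=\big(\theta+a(\theta),\ b(\theta)+(I+B(\theta))\zeta\big)\tag{1}$$
that commute with $G$, meaning that $a(-\theta)=-a(\theta)$, $b(-\theta)=Rb(\theta)$ and $B(-\theta)R=RB(\theta)$. If
$$\Phi^*X=\big(\omega+O(|\zeta|),\ M\zeta+O(|\zeta|^2)\big),\tag{2}$$
then $\{\zeta=0\}$ is a reducible invariant torus with frequency $\omega$ and Floquet matrix $M$. A function is *Gevrey of index $s$* if its derivatives of order $j$ are bounded by $C^{j+1}j!^s$.

### 1.1. Previous results

Sevryuk [12, Theorem 1] considers analytic reversible perturbations of the $x$-independent family
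$$\dot x=\omega+O(y,z),\qquad \dot y=\sigma+O_2(y,z),\qquad \dot z=Q(\omega,\mu)z+O_2(y,z,\sigma).\tag{3}$$
The normal variable is $(y,z)$ with $y\in\mathbb R^m$. The involution is $R=(-I_m)\oplus R_0$, where the two eigenspaces of $R_0$ have equal dimension. He assumes that $Q_*=Q(\omega_*,0)$ is nonsingular and that $\mu\mapsto Q(\omega_*,\mu)$ is a versal unfolding.

He obtains a Whitney $C^\infty$ family of tori with Floquet matrices $0\oplus Q$, over the parameters satisfying
$$|\langle k,\omega\rangle+\langle\kappa,\beta\rangle|\ge\gamma|k|^{-\tau}\qquad(k\ne0,\ |\kappa|\le2).\tag{4}$$
Here $k,\kappa$ are integer vectors and $\beta$ lists the positive imaginary parts of the eigenvalues of $Q$. The later papers [13, 14] on context 2 are deduced from this theorem. All three papers predict Gevrey regularity without proving it.

In context 1, singular matrices with $\ker Q\subset\operatorname{Fix}(-R)$ are treated in [2], and codimension-one bifurcations in [4]. Wagener [16] allows vanishing Floquet exponents in a parametrised version of Moser's modifying terms theorem [6]. Rüssmann [11] treats lower-dimensional Hamiltonian tori under Bruno-type conditions. See [3] for a recent survey.

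Gevrey–Whitney regularity is known in several settings other than context 2 [8, 15, 16, 17, 18]. To my knowledge, the best index obtained for analytic systems is any number *strictly greater* than $\tau+2$, even in the classical Hamiltonian case. See [8, 18] and the discussion in [1, §1].

### 1.2. The main theorem

Let $X^0_\lambda=(F(z,\lambda),Z(z,\lambda))$ be a real analytic reversible family, with $(z,\lambda)$ near $0\in\mathbb R^N\times\mathbb R^S$ and $Z(0,0)=0$. Put
$$\omega_*=F(0,0),\qquad M_*=\partial_zZ(0,0)\in\mathfrak g_-.$$
No assumption is made on $R$ or on the Jordan structure of $M_*$.

**Transversality.** For small $w=(\lambda,b,B)\in\mathbb R^S\times\operatorname{Fix}R\times\mathfrak g_+$, put $A_w(x,z)=(x,b+(I+B)z)$ and
$$\mathbf j(w)=\Big(F(b,\lambda),\ (I+B)^{-1}Z(b,\lambda),\ (I+B)^{-1}\partial_zZ(b,\lambda)(I+B)\Big).$$
Our only nondegeneracy hypothesis is the following.

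> **(T)** The differential $D\mathbf j(0)$ is onto $\mathbb R^n\times\operatorname{Fix}(-R)\times\mathfrak g_-$.

Under (T), choose a linear map $w\mapsto\xi$ such that $w\mapsto(\mathbf j(w),\xi)$ is a local diffeomorphism. Denote its inverse by $w(q,\xi)$. For $p=(\omega,M)$, put
$$(\lambda^0,b^0,B^0)=w\big((\omega,0,M),\xi\big).$$
This describes an unperturbed torus with frequency $\omega$ and Floquet matrix $M$. The variable $\xi$ collects the redundant parameters.

**Nonresonance.** A *Bruno function* is a nondecreasing $\psi:[1,\infty)\to[1,\infty)$ with $\int_1^\infty t^{-2}\log\psi(t)\,dt<\infty$. Let $\Sigma(M)$ consist of $0$, the eigenvalues of $M$, and their differences. Let $\mathcal D_\psi$ be the set of $(\omega,M)\in\mathbb R^n\times\mathfrak g_-$ such that
$$|i\langle k,\omega\rangle-\varsigma|\ge1/\psi(|k|)\qquad(k\neq0,\ \varsigma\in\Sigma(M)).$$
We always take $0<\gamma\le1$. Condition (4) implies $(\omega,0\oplus Q)\in\mathcal D_\psi$ for $\psi(t)=t^\tau/\gamma$.

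**The number $\nu$.** Put $m=|\dim\operatorname{Fix}R-\dim\operatorname{Fix}(-R)|$. Every $M\in\mathfrak g_-$ has rank at most $N-m$, so $\pi_M(t)=t^{-m}\det(tI-M)$ is a monic polynomial. Let $\nu$ be the largest multiplicity of a root of $\pi_{M_*}$, with $\nu=1$ if there are no roots.

**Theorem 1.** Assume (T). Fix $0<\rho'<\rho$ and a complex neighbourhood $\mathcal U$ of $(z,\lambda)=0$. There are a closed real ball $\mathcal B$ centred at $(\omega_*,M_*)$ and an open complex ball $\mathcal O$ centred at $\xi=0$ such that, for every Bruno function $\psi$, the following holds with some $\varepsilon_0>0$.

Let $P_\lambda(x,z)$ be a reversible real analytic perturbation, holomorphic on $\mathbb T_\rho\times\mathcal U$, with supremum $\varepsilon\le\varepsilon_0$ there. Then there are parameter values $\lambda(p,\xi)$ and maps $\Phi_{p,\xi}$ of the form (1), defined for $(p,\xi)\in\mathcal B\times\mathcal O$ and commuting with $G$. They are $C^\infty$ in $p$, holomorphic in $(\theta,\xi)\in\mathbb T_{\rho'}\times\mathcal O$, real for real arguments, and have these properties.

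**(a)** If $p=(\omega,M)\in\mathcal B\cap\mathcal D_\psi$ and $\xi$ is real, then (2) holds for $\Phi_{p,\xi}$ and $X=X^0_\lambda+P_\lambda$ with $\lambda=\lambda(p,\xi)$.

**(b)** The deviation $\Xi=(\lambda-\lambda^0,\ a,\ b-b^0,\ B-B^0)$ satisfies $|\partial_p^\alpha\Xi|\le C_\alpha\varepsilon$ for all $\alpha$.

**(c)** If $\psi(t)=t^\tau/\gamma$ with $\tau>0$, then for all $\alpha,\alpha'$
$$|\partial_\omega^\alpha\partial_M^{\alpha'}\Xi|\le\varepsilon\,C^{1+|\alpha|+|\alpha'|}\,(\alpha!)^{\tau+2}\,(\alpha'!)^{\nu\tau+1}.$$

The constants are independent of $P$ and uniform on $\mathbb T_{\rho'}\times\mathcal B\times\mathcal O$.

**Corollary 2.** The conclusion of [12, Theorem 1] holds with (4) replaced by $(\omega,0\oplus Q)\in\mathcal D_\psi$, for any Bruno function $\psi$. Under (4), all the mappings in that theorem can be chosen Gevrey of index $\max(\tau+2,\nu\tau+1)$ in $(\omega,\mu)$, where $\nu$ is the largest multiplicity of an eigenvalue of $Q_*$.

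Theorem 1 also covers singular families outside the scope of the theorems in [2, 12]. An example in context 2 is
$$\dot x=\omega,\qquad\dot y=\sigma+\sigma'z_1,\qquad\dot z_1=z_2,\qquad\dot z_2=\mu+z_1^2,$$
with $R(y,z_1,z_2)=(-y,z_1,-z_2)$ and $\lambda=(\omega-\omega_*,\sigma,\sigma',\mu)$.

The next two statements show that the indices and the hypothesis are optimal.

**Theorem 3.** Let $n\ge2$, $m\ge1$, $\nu\ge1$ and $\tau>n-1$. Neither index in Theorem 1(c) can be lowered, even for families (3) satisfying Sevryuk's hypotheses, and even if (a) is required only on the set (4).

**Proposition 4.** Suppose that for every reversible field $\ell=(\ell_0,\ell_1+\ell_2z)$ with constant coefficients, and all small $t$, there are $\lambda_t=O(t)$ and a map $\Phi_t$ of the form (1), commuting with $G$, such that:

- the coefficients $a,b,B$ are $O(t)$ in $C^1$;
- (2) holds for $X^0_{\lambda_t}+t\ell$ with $(\omega,M)=(\omega_*,M_*)$.

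Then (T) holds.

The method also gives the endpoint index in the classical Hamiltonian setting. Here and below, $\langle\cdot\rangle$ denotes the mean over $\mathbb T^n$.

**Corollary 5.** Let $h(y)+f(x,y)$ be a real analytic Hamiltonian on a fixed complex neighbourhood of $\mathbb T^n\times\{y_*\}$, with $\det h''(y_*)\ne0$. Fix $\tau>n-1$ and $\gamma$. For small $f$, consider the KAM embeddings $\theta\mapsto(\theta+a(\theta,\omega),b(\theta,\omega))$, $\langle a\rangle=0$, with $(\tau,\gamma)$-Diophantine $\omega$ near $\nabla h(y_*)$. They extend to a family that is analytic in $\theta$ and Gevrey of index $\tau+2$ in $\omega$.

### 1.3. Method

For complex parameters that are nonresonant up to order $K$, we construct an approximate solution with error $e^{-cK}$. An exponent linear in $K$ is what gives the endpoint indices. We run a separate finite iteration for each $K$ and compare the results by a stability estimate.

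The use of modifying terms comes from Moser [6]. Gaining an exponential through many equal small steps is an idea from averaging theory [7, 9]. Deducing Gevrey regularity from holomorphic approximations follows [8, 15].

## 2. The functional equation

Put $d=(\rho-\rho')/5$. By decreasing $\rho$ we may assume $d\le1$. We also assume $\varepsilon\le1$. In Sections 2–4, constants $C,c>0$ may depend on $X^0,\mathcal U,\rho,\rho',\psi$. They never depend on $P$, $p$, $\xi$, the truncation order $K$, the width $s$ or the small radii $r,r_1$ chosen below.

Let $\mathfrak a=\mathbb C^n\times\mathbb C^N\times\mathbb C^{N\times N}$. We identify a function $Y=(Y_0,Y_1,Y_2):\mathbb T^n\to\mathfrak a$ with the vector field $(Y_0(\theta),Y_1(\theta)+Y_2(\theta)\zeta)$. In particular, $p=(\omega,M)$ is identified with $(\omega,0,M)$, that is, with the field $(\omega,M\zeta)$. Put
$$\|Y\|_s=\sum_k|\widehat Y(k)|e^{s|k|},\qquad\|Y\|'_s=\sum_k(1+|k|)|\widehat Y(k)|e^{s|k|}.$$
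Let $\mathfrak h_s$ be the space where $\|Y\|_s<\infty$. A superscript $\pm$ selects the fields with $G^*Y=\pm Y$. Thus $\mathfrak a^-$ is the complexification of the target space in (T), and $\mathrm{id}+U$ commutes with $G$ exactly when $U\in\mathfrak h^+$.

Let $\Pi_K$ be the projection onto the modes $|k|\le K$. For $0<\sigma\le\min(1,s)$,
$$\|Y\|'_{s-\sigma}\le\sigma^{-1}\|Y\|_s,\qquad\|(1-\Pi_K)Y\|_{s-\sigma}\le e^{-K\sigma}\|Y\|_s.\tag{5}$$
By the Cauchy–Schwarz inequality,
$$(\|Y\|'_s)^2\le\|Y\|'_{s-\sigma}\|Y\|'_{s+\sigma}.\tag{6}$$
If $U$ and $Y$ are fields of this type, so is $DU\cdot Y$, and
$$\|DU\cdot Y\|_s\le C\|U\|'_s\|Y\|_s.\tag{7}$$
For a general field $V=(V^x,V^z)$, put $[Y,V]=DV\cdot Y-DY\cdot V$ and
$$JV=\big(V^x,\ V^z,\ \partial_\zeta V^z\big)\big|_{\zeta=0}.$$
Then (2) reads $J\Phi^*X=p$.

For $q\in\mathfrak a^-$ near $(\omega_*,0,M_*)$, define
$$X_q=A_w^*(X^0_\lambda+P_\lambda),\qquad w=(\lambda,b,B)=w(q,\xi).$$
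We suppress $\xi$, on which everything depends holomorphically. By the definition of $\mathbf j$,
$$JX_q=q+JA_w^*P_\lambda.\tag{8}$$

Let $p$ range over a small open complex ball $\Omega$ about $(\omega_*,M_*)$, and $\xi$ over a small ball $\mathcal O$. Let $\mathcal B$ be the concentric closed real ball with half the radius of $\Omega$. These choices do not involve $\psi$.

The unknown is $u=(U,\ell)$, where $U\in\mathfrak h^+$, $\langle U\rangle=0$ and $\ell\in\mathfrak a^-$. Its norm is $\|u\|'_s=\|U\|'_s+|\ell|$, which also satisfies (6). With $\varphi=\mathrm{id}+U$ and $V=\varphi^*X_{p+\ell}$, we must solve
$$E(u):=JV-p=0.$$

**Lemma 6.** There is $r_0>0$ such that, for $0<s\le\rho-d$, the map $E$ is holomorphic in $(u,p,\xi)$ on $\{\|u\|'_s<r_0\}\times\Omega\times\mathcal O$, with values in $\mathfrak h^-_s$. It satisfies $\|E\|_s\le C$ and $\|E(0)\|_s\le C\varepsilon$.

For $\|u\|'_s\le r_0/2$ and an increment $\delta=(D\varphi\cdot Y,v)$,
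$$DE(u)\delta=\mathcal LY+\mathcal SY+v+Hv+[Y,E(u)].\tag{9}$$
Here, with $L_\omega=\langle\omega,\partial_\theta\rangle$, $\chi=\partial_\zeta V^x|_{\zeta=0}$ and $\chi'=\partial^2_\zeta V^z|_{\zeta=0}$,
$$\mathcal LY=(0,\ MY_1,\ MY_2-Y_2M)-L_\omega Y,$$
$$\mathcal SY=\big(\chi Y_1,\ 0,\ \chi'(Y_1,\cdot)-(\partial_\theta Y_1)\chi\big).$$
Moreover, for $0\le t\le s$,
$$\|\mathcal SY\|_t\le C\|Y\|'_t,\qquad\|Hv\|_s\le C(\|u\|'_s+\varepsilon)|v|.\tag{10}$$

*Proof.* Let $f(x,z)$ be holomorphic and bounded by $1$ on $\mathbb T_\rho\times\{|z_i|<r_*\}$. Its Fourier–Taylor coefficients are bounded by $e^{-\rho|k|}r_*^{-|\alpha|}$. Scalar functions form a Banach algebra under $\|\cdot\|_s$, so
$$\|e^{i\langle k,\theta+a\rangle}\|_s\le e^{(s+\max_i\|a_i\|_s)|k|}.$$
The series for $f(\theta+a,b)$ therefore converges uniformly in this algebra when $\|a_i\|_s\le d/2$ and $\|b_i\|_s\le r_*/2$.

Apply this to $X_q$ and its $z$-derivatives of order at most two. The Taylor coefficients of $V$ in $\zeta$ of order at most two are polynomials in these compositions and in $U$, $\partial_\theta U$, $(I+\partial_\theta U_0)^{-1}$ and $(I+U_2)^{-1}$. Hence $E$, $\chi$ and $\chi'$ are holomorphic and uniformly bounded. The field $V$ is reversible, so $E\in\mathfrak h^-_s$. The bound on $E(0)$ follows from (8).

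Varying $\varphi$ by $D\varphi\cdot Y$ in the identity $D\varphi\cdot V=X_q\circ\varphi$ varies $V$ by $[Y,V]$. Write $V=p+E+V^\perp$, where
$$V^\perp=\big(\chi\zeta+O(|\zeta|^2),\ \tfrac12\chi'(\zeta,\zeta)+O(|\zeta|^3)\big).$$
Direct calculation gives $[Y,p]=\mathcal LY$ and $J[Y,V^\perp]=\mathcal SY$. This proves (9) with $H=\partial_\ell E-\mathrm{id}$. By (8), $H=O(\varepsilon)$ at $u=0$. Cauchy's estimates in $u$ give the bound on $H$ in (10). ∎

Cauchy's estimates also give, when $u$ and $u+\delta$ have norm at most $r_0/2$,
$$\|E(u+\delta)-E(u)-DE(u)\delta\|_s\le C(\|\delta\|'_s)^2.\tag{11}$$
We take $r_0$ so small that, by (7), the operator $Y\mapsto D\varphi\cdot Y$ and its inverse have norm at most $2$ on $\mathfrak h^+_s$.

## 3. Approximate solutions

For $K\ge1$, define the open set
$$\Omega_K=\Big\{p\in\Omega:\ |i\langle k,\omega\rangle-\varsigma|>\frac1{2\psi(|k|)}\ \text{ for }0<|k|\le K,\ \varsigma\in\Sigma(M)\Big\}.$$
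On the $k$-th Fourier mode, $\mathcal L$ is a matrix whose eigenvalues have the form $\varsigma-i\langle k,\omega\rangle$ with $\varsigma\in\Sigma(M)$. For $p\in\Omega_K$ and $0<|k|\le K$, Cramer's rule bounds its inverse by $\Psi(|k|)$, where
$$\Psi(t)=(Ct\psi(t))^{\dim\mathfrak a}.$$
This is again a Bruno function. In particular, $\log\Psi(t)=o(t)$.

**Lemma 7 (truncated linear equation).** There is $0<r\le r_0/4$ with the following property. Let $\rho'+d\le s\le\rho-d$, $p\in\Omega_K$, $\|u\|'_s\le r$ and $\varepsilon\le r$. Then
$$\mathcal T(Y,v)=\big(\Pi_K(\mathcal LY+\mathcal SY+v+Hv),\ \langle D\varphi\cdot Y\rangle\big)$$
is an isomorphism from $\Pi_K\mathfrak h^+\times\mathfrak a^-$ onto $\Pi_K\mathfrak h^-\times\mathfrak a^+$. If $\mathcal T(Y,v)=(f,y)$, then
$$|v|+\|Y\|'_{s-d/2}\le C(\|f\|_s+|y|),\tag{12}$$
$$\|Y\|'_s\le CK^2\Psi(K)^2(\|f\|_s+|y|).\tag{13}$$

*Proof.* Let $\mathcal I$ equal $\mathcal L^{-1}$ on the modes $0<|k|\le K$ and zero on the others. It acts separately on the three components. The operator $\mathcal S$ depends only on the middle component, and its values have zero middle component. Hence $\mathcal{SIS}=0$.

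Suppose $\mathcal T(Y,v)=(f,y)$, and write $Y=\langle Y\rangle+\widetilde Y$. Applying $\mathcal I$ to the first equation gives
$$(1+\mathcal{IS})\widetilde Y=\mathcal I\big(f-\mathcal S\langle Y\rangle-Hv\big).$$
Therefore
$$\widetilde Y=(\mathcal I-\mathcal{ISI})\big(f-\mathcal S\langle Y\rangle-Hv\big).\tag{14}$$
Since $\log\Psi(t)=o(t)$, we have $\|\mathcal If\|'_{t-d/4}\le C\|f\|_t$ uniformly in $K$. So (10) and (14) give
$$\|\widetilde Y\|'_{s-d/2}\le C\big(\|f\|_s+|\langle Y\rangle|+r|v|\big).$$
The second equation and the mean of the first give, respectively,
$$|\langle Y\rangle|\le|y|+Cr\|Y\|_0,\qquad|v|\le\|f\|_s+C\|Y\|'_0+Cr|v|.$$
For small $r$, the first two of these three inequalities imply
$$\|Y\|'_{s-d/2}\le C(\|f\|_s+|y|+r|v|).$$
Inserting this in the third proves (12). Estimate (13) follows from (12), (14) and $\|\mathcal If\|'_s\le2K\Psi(K)\|f\|_s$.

In particular, $\mathcal T$ is injective. It maps into the stated space because the bracket of an equivariant field with a reversible field is reversible. The operator $\mathcal L$ exchanges $\mathfrak h^+$ and $\mathfrak h^-$ and is invertible on the modes $0<|k|\le K$. Thus the zero-mean parts of $\Pi_K\mathfrak h^+$ and $\Pi_K\mathfrak h^-$ have equal dimension. The domain and target of $\mathcal T$ then have equal dimension, so $\mathcal T$ is onto. ∎

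**Lemma 8 (one step).** There is a Bruno function $\Delta\ge4$ with the following property. In the setting of Lemma 7, let $1/K\le\sigma\le d$ and $\eta=\|E(u)\|_s\le r/\Delta(K)$. Put
$$(Y,v)=\mathcal T^{-1}(-\Pi_KE(u),0),\qquad\delta=(D\varphi\cdot Y,v).$$
Then $u+\delta$ again satisfies the zero-mean normalisation, and
$$\|\delta\|'_{s-\sigma}\le\Delta(K)\eta,\qquad\|E(u+\delta)\|_{s-\sigma}\le\Delta(K)\,(e^{-K\sigma}+\eta)\,\eta.$$

*Proof.* The normalisation is the second equation in $\mathcal T$. By (5), (12) and (13), $\|\delta\|'_{s-\sigma}\le CK^3\Psi(K)^2\eta$. By (9),
$$E(u)+DE(u)\delta=(1-\Pi_K)\big(E(u)+\mathcal SY+Hv\big)+[Y,E(u)].$$
In the norm $\|\cdot\|_{s-\sigma}$, the first term is at most $CK^2\Psi(K)^2e^{-K\sigma}\eta$, and the second is at most $CK^3\Psi(K)^2\eta^2$. Add the remainder (11) and take $\Delta(K)=CK^6\Psi(K)^4$. ∎

**Proposition 9.** There is an integer $K_0$ such that the following holds for small $\varepsilon$. For every $K\ge K_0$ there is a holomorphic map $u_K$ on $\Omega_K\times\mathcal O$, real for real arguments, with
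$$\|u_K\|'_{\rho'+2d}\le C\varepsilon,\qquad\|E(u_K)\|_{\rho'+2d}\le C\varepsilon e^{-dK/6}.$$

*Proof.* We first replace $\log\Delta$ by a regular majorant:
$$g(t)=2\int_1^\infty\frac{\log\Delta(tx)}{x^3}\,dx=2t^2\int_t^\infty\frac{\log\Delta(x)}{x^3}\,dx.$$
Then $g\ge\log\Delta\ge\log4$, the function $g$ is nondecreasing, and $g(t)/t^2$ is nonincreasing. By Fubini's theorem, $\int_1^\infty g(t)t^{-2}dt<\infty$.

Put $\vartheta=\sqrt{4/3}$, so that $g(\vartheta t)\le\frac43g(t)$. By comparison with the last integral, we can choose $K_0$ such that
$$\sum_{j\ge0}\frac{3g(\vartheta^jK_0)}{\vartheta^jK_0}\le d,\qquad\frac{3g(t)}t\le d\quad(t\ge K_0).$$

Fix $K\ge K_0$. Define a finite sequence $(K_j)$ as follows. First list the numbers $\vartheta^jK_0$ that are less than $K$. Then repeat the value $K$ exactly
$$L=\Big\lfloor\frac{dK}{3g(K)}\Big\rfloor\ge\frac{dK}{6g(K)}$$
times. Put $g_j=g(K_j)$ and $\sigma_j=3g_j/K_j$. Then
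$$g_{j+1}\le\tfrac43g_j,\qquad1/K_j\le\sigma_j\le d,\qquad\sum_j\sigma_j\le2d.$$

Start from $u=0$ at width $\rho'+4d=\rho-d$. Apply Lemma 8 successively with $(K_j,\sigma_j)$, noting that $\Omega_K\subset\Omega_{K_j}$. Let $\eta_j$ be the error before step $j$. Since $\eta_0\le C\varepsilon$, we may assume
$$\eta_0\le e^{-3g(K_0)},\qquad2e^{g(K_0)}\eta_0\le r.$$
These conditions do not depend on $K$.

If $\eta_j\le e^{-3g_j}$, Lemma 8 gives
$$\eta_{j+1}\le2e^{-2g_j}\eta_j\le e^{-g_j}\eta_j\le e^{-4g_j}\le e^{-3g_{j+1}},$$
and also $e^{g_{j+1}}\eta_{j+1}\le\frac12e^{g_j}\eta_j$. By induction, the $j$-th increment has norm at most $e^{g_j}\eta_j\le2^{-j}e^{g(K_0)}\eta_0$. All iterates therefore have norm at most $2e^{g(K_0)}\eta_0\le r$, and every step is admissible.

Let $u_K$ be the last iterate. Its error is at most $\eta_0e^{-Lg(K)}\le\eta_0e^{-dK/6}$. Each step is holomorphic in $(p,\xi)$ and commutes with complex conjugation, so the same is true of $u_K$. ∎

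**Lemma 10 (stability).** There is $r_1>0$ such that the following holds. Let $p\in\Omega_K$ and $\varepsilon\le r$, and let $u,\tilde u$ satisfy $\|u\|'_{\rho'+2d},\|\tilde u\|'_{\rho'+2d}\le r_1$. Then $\delta=\tilde u-u$ satisfies
$$\|\delta\|'_{\rho'}\le C\Big(\|E(u)\|_{\rho'+2d}+\|E(\tilde u)\|_{\rho'+2d}+e^{-dK/2}\|\delta\|'_{\rho'+2d}\Big).$$

*Proof.* Take $r_1\le r$, put $s=\rho'+d$, and let $\eta$ be the expression in parentheses. Write $\delta=(D\varphi\cdot Y,v)$, where $\varphi$ corresponds to $u$. Then $\|Y\|_{s+d}\le2\|\delta\|'_{s+d}$. By (5), the tail $Y^>=(1-\Pi_K)Y$ satisfies $\|Y^>\|'_s\le C\eta$. By (5) and (7), also $\|[Y,E(u)]\|_s\le C\eta$.

It follows from (9) and (11) that $f=\mathcal LY+\mathcal SY+v+Hv$ satisfies
$$\|f\|_s\le C\eta+C(\|\delta\|'_s)^2.$$
Since $\langle D\varphi\cdot Y\rangle=0$,
$$\mathcal T(\Pi_KY,v)=\big(\Pi_K(f-\mathcal SY^>),\ -\langle D\varphi\cdot Y^>\rangle\big).$$
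Now (12) and (6) give
$$\|\delta\|'_{s-d}\le C\big(|v|+\|Y\|_{s-d/2}\big)\le C\eta+C(\|\delta\|'_s)^2\le C\eta+Cr_1\|\delta\|'_{s-d}.$$
For small $r_1$, the last term is absorbed by the left side. ∎

## 4. Proof of Theorem 1

**Step 1: exact solutions.** Proposition 9 and Lemma 10 give, for small $\varepsilon$ and integers $K>K_0$,
$$\|u_K-u_{K-1}\|'_{\rho'}\le C\varepsilon e^{-dK/6}\quad\text{on }\Omega_K\times\mathcal O.$$
The set $\mathcal D=\mathcal B\cap\mathcal D_\psi$ lies in every $\Omega_K$. On it, $u_K$ converges to a solution $u_\infty$ of $E=0$.

To $u=(U,\ell)$ associate $w=w(p+\ell,\xi)$, its first component $\lambda$, and $\Phi=A_w\circ(\mathrm{id}+U)$. This map has the form (1) and commutes with $G$. It satisfies (2) when $E(u)=0$.

The corresponding deviation $\Xi[u]\in\mathbb C^S\times\mathfrak h^+_{\rho'}$ is bounded and holomorphic in $(u,p,\xi)$, and vanishes at $u=0$. Put $f_{K_0}=\Xi[u_{K_0}]$ and $f_K=\Xi[u_K]-\Xi[u_{K-1}]$ for $K>K_0$. Then
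$$\|f_K\|\le C\varepsilon e^{-dK/6}\ \text{ on }\Omega_K\times\mathcal O,\qquad\sum_Kf_K=\Xi[u_\infty]\ \text{ on }\mathcal D\times\mathcal O.\tag{15}$$
It remains to extend this sum to $\mathcal B$.

**Step 2: the size of $\Omega_K$.** We may assume $\Omega$ was chosen so small that, for some $0<c_0\le1$, no disc of radius $c_0$ contains more than $\nu$ roots of $\pi_M$, counted with multiplicity.

Let $M,M'$ occur in $\Omega$. Let $t$ be a root of $\pi_{M'}$, at distance $\delta$ from the roots of $\pi_M$. Then
$$c\min(\delta,c_0)^\nu\le|\pi_M(t)|=|\pi_M(t)-\pi_{M'}(t)|\le C|M-M'|.$$
Since $\delta$ is bounded, each point of $\Sigma(M')$ lies within $C|M-M'|^{1/\nu}$ of $\Sigma(M)$.

Use real linear coordinates $p_i$, consisting of the components of $\omega$ and coordinates on $\mathfrak g_-$. Put
$$h_i=\frac c{K\psi(K)}\ \text{ for the }\omega\text{-coordinates},\qquad h_i=\frac c{\psi(K)^\nu}\ \text{ for the }M\text{-coordinates}.$$
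For small $c$, the complex polydisc of radii $4h_i$ about any point of $\mathcal D$ lies in $\Omega_K$.

**Step 3: cut-off functions.** In case (c), let $s_i=\tau+2$ for the $\omega$-coordinates and $s_i=\nu\tau+1$ for the $M$-coordinates. Otherwise let all $s_i=2$. Put
$$a_{ij}=(s_i-1)h_iK^{s_i-1}(K+j)^{-s_i},\qquad j\ge1.$$
Then $\sum_ja_{ij}\le h_i$.

Let $\phi_i$ be the infinite convolution of the uniform probability densities on $[-a_{ij},a_{ij}]$, as in [5, Theorem 1.3.5]. It is a smooth probability density supported in $[-h_i,h_i]$. Differentiating each of the first $j$ factors once gives
$$\|\phi_i^{(j)}\|_{L^1}\le(a_{i1}\cdots a_{ij})^{-1}\le a_{ij}^{-j}.$$

Let $\chi_K$ be the convolution of $\prod_i\phi_i(p_i)$ with the indicator function of $\mathcal D+\prod_i[-h_i,h_i]$. Then $\chi_K=1$ on $\mathcal D$, and $\chi_K$ is supported in $\mathcal D+\prod_i[-2h_i,2h_i]$. Moreover,
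$$|\partial^\alpha\chi_K|\le C^{|\alpha|}W_{K,\alpha},\qquad W_{K,\alpha}=\prod_i\big(h_i^{-1}K^{1-s_i}(K+\alpha_i)^{s_i}\big)^{\alpha_i}.$$

**Step 4: summation.** Define $\Xi=\sum_{K\ge K_0}\chi_Kf_K$, each term being extended by zero. On the support of $\chi_K$, Cauchy's estimates apply to $f_K$ with radii $h_i$. Since $\alpha!\prod_ih_i^{-\alpha_i}\le W_{K,\alpha}$, Leibniz's rule and (15) give
$$\|\partial_p^\alpha(\chi_Kf_K)\|\le\varepsilon\,C^{1+|\alpha|}e^{-dK/6}W_{K,\alpha}.\tag{16}$$
For fixed $\alpha$ we have $W_{K,\alpha}=e^{o(K)}$. The series therefore converges with all its derivatives, which proves (b). Holomorphy in $(\theta,\xi)$, reality and the symmetry conditions are preserved. By (15), statement (a) holds.

In case (c), the factor $h_i^{-1}K^{1-s_i}$ does not depend on $K$. For any $\eta>0$,
$$(K+j)^j\le j!\,\eta^{-j}e^{\eta(K+j)}.$$
Choose $\eta$ with $\eta\sum_is_i=d/12$. Then
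$$W_{K,\alpha}\le C^{|\alpha|}e^{dK/12}\prod_i(\alpha_i!)^{s_i}.$$
Summing (16) over $K$ proves (c). ∎

## 5. The corollaries and the necessity of (T)

**Proof of Corollary 2.** Take $\lambda=(\omega-\omega_*,\sigma,\mu)$ in (3), so that $M_*=0\oplus Q_*$. We verify (T). The elements of $\mathfrak g_-$ are the matrices
$$\begin{pmatrix}0&C_1\\C_2&C_3\end{pmatrix},\qquad C_1R_0=C_1,\quad R_0C_2=C_2,\quad C_3R_0=-R_0C_3.$$
The off-diagonal part equals $M_*B-BM_*$ for
$$B=\begin{pmatrix}0&-C_1Q_*^{-1}\\Q_*^{-1}C_2&0\end{pmatrix}\in\mathfrak g_+.$$
Versality supplies every $C_3$. Thus variations of $(\mu,B)$ give $\{0\}\times\{0\}\times\mathfrak g_-$. Modulo this subspace, variations of $\omega$ give $\mathbb R^n\times\{0\}$. Variations of $\sigma$ and $b$ give every middle component, because $Q_*\operatorname{Fix}R_0=\operatorname{Fix}(-R_0)$. So (T) holds. Also, $\pi_{M_*}$ is the characteristic polynomial of $Q_*$.

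The point $w_0=((\omega_0-\omega_*,0,\mu_0),0,0)$ has $\mathbf j(w_0)=(\omega_0,0,0\oplus Q(\omega_0,\mu_0))$. Compose the maps of Theorem 1 with the analytic map
$$(\omega_0,\mu_0)\mapsto\big(\omega_0,\ 0\oplus Q(\omega_0,\mu_0),\ \xi(w_0)\big),\tag{17}$$
restricted to a small closed ball. Along (17) we have $b^0=0$ and $B^0=0$, so the components of $\Xi$ are exactly the mappings required in [12]. Composition with an analytic map preserves the Gevrey class of index $\max(\tau+2,\nu\tau+1)$. ∎

**Proof of Proposition 4.** Write $\Phi_t=\mathrm{id}+U_t$. Expanding (2) to first order gives
$$J[U_t,X^0_0]+J(\partial_\lambda X^0_0)\lambda_t+t\ell=O(t^2).$$
The operator $U\mapsto J[U,X^0_0]$ has constant coefficients, so it commutes with averaging. Also $\langle U_t\rangle=(0,\langle b_t\rangle,\langle B_t\rangle)\in\mathfrak a^+$. Taking the mean gives
$$D\mathbf j(0)\big(\lambda_t,\langle b_t\rangle,\langle B_t\rangle\big)+t\ell=O(t^2).$$
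Divide by $t$ and let $t\to0$. The range of $D\mathbf j(0)$ is closed, so it contains $\ell$. ∎

**Proof of Corollary 5.** In Sections 2–4 the symmetry serves only to select subspaces. Replace $\mathfrak h^\pm,\mathfrak a^\pm$ by $\mathfrak h,\mathfrak a$, and $\pi_M$ by the characteristic polynomial. The same proofs then apply to any bounded holomorphic family $X_q$ with $JX_q=q+O(\varepsilon)$.

Let $X$ be the Hamiltonian vector field. For $q=(\omega,\sigma,M)$, take
$$X_q(x,z)=X\big(x,(\nabla h)^{-1}(\omega)+z\big)+(0,\sigma+Mz).$$
For each Diophantine $\omega$ under consideration, the classical KAM theorem [10, 1] gives a Lagrangian invariant torus $(\theta+a,b)$ with frequency $\omega$. The functions $a$ and $b-(\nabla h)^{-1}(\omega)$ tend to zero with $f$, uniformly in $\omega$ and on a fixed strip, which we take as $\mathbb T_\rho$. A translation of $\theta$ gives $\langle a\rangle=0$.

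Put $A=(I+\partial_\theta a)^{-\top}$. The map $(\theta,\zeta)\mapsto(\theta+a,b+A\zeta)$ is symplectic and brings the Hamiltonian to the form $\text{const}+\langle\omega,\zeta\rangle+O(|\zeta|^2)$. Thus (2) holds with $M=0$, and it still holds after a constant linear change of $\zeta$. Hence
$$U=\big(a,\ b-\langle b\rangle,\ A\langle A\rangle^{-1}-I\big),\qquad\ell=\big(\nabla h(\langle b\rangle)-\omega,\ 0,\ 0\big)$$
is a small normalised solution of $E=0$ at $p=(\omega,0)$.

By Lemma 10 with $K\to\infty$, this solution equals $u_\infty$. The pair $(a,\,b-(\nabla h)^{-1}(\omega))$ is a bounded holomorphic function of $(u,p)$ that vanishes at $u=0$. Section 4 therefore extends it with index $\tau+2$ in $\omega$. ∎

## 6. Proof of Theorem 3

### 6.1. The example

For $\mu\in\mathbb R^\nu$, let
$$\varpi_\mu(t)=(t-1)^\nu+\mu_1+\mu_2t+\dots+\mu_\nu t^{\nu-1}.$$
Let $A(\mu)$ be its companion matrix, with ones on the superdiagonal. With $e_i$ the standard basis vectors,
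$$(A(\mu)-t)(1,t,\dots,t^{\nu-1})^\top=-\varpi_\mu(t)e_\nu.\tag{18}$$
Put $f(x)=\sum_{k\ne0}e^{-2\rho|k|}e^{i\langle k,x\rangle}$. For $y\in\mathbb R^m$, $z',z''\in\mathbb R^\nu$ and any $\varepsilon>0$, consider
$$\dot x=\omega,\qquad\dot y=\sigma+\varepsilon f(x)e_1,\qquad\dot z'=z'',\qquad\dot z''=-A(\mu)z'+\varepsilon f(x)e_\nu.\tag{19}$$
This system is reversible under $(x,y,z',z'')\mapsto(-x,-y,z',-z'')$. It is a perturbation of (3) with
$$Q(\mu)=\begin{pmatrix}0&I\\-A(\mu)&0\end{pmatrix}.$$
The eigenvalues of $Q(0)$ are $\pm i$, each of multiplicity $\nu$.

The unfolding is versal. Indeed, the commutator of $Q(0)$ with $B_1\oplus B_2$ has off-diagonal blocks $B_2-B_1$ and $B_2A(0)-A(0)B_1$. It therefore suffices that $A(\mu)$ be transversal to the similarity orbit of $A(0)$. That orbit has codimension $\nu$, because $A(0)$ is cyclic. The characteristic polynomial is constant on the orbit, and $\mu$ varies its $\nu$ coefficients freely. This proves transversality.

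Let $\Gamma$ be any open neighbourhood of $(\omega_*,0)$. Suppose that maps (1), commuting with $G$ and with operator norm $\|B(\theta)\|<1$, depend smoothly on $(\theta,\omega_0,\mu_0)\in\mathbb T^n\times\Gamma$. Suppose also that, whenever $(\omega_0,\mu_0)$ satisfies (4), they bring (19), at some parameter value $(\omega,\sigma,\mu)$, to the form (2) with frequency $\omega_0$ and matrix $M_0=0\oplus Q(\mu_0)$.

We prove the following for all small $\gamma$, with a threshold independent of $\varepsilon$:
$$\sup|\partial^j_{\omega_{0,i}}b|\le C^{j+1}j!^s\ \text{ for all }i,j\quad\Longrightarrow\quad s\ge\tau+2,\tag{20}$$
$$\sup|\partial^j_{\mu_{0,1}}b|\le C^{j+1}j!^{s'}\ \text{ for all }j\quad\Longrightarrow\quad s'\ge\nu\tau+1.\tag{21}$$
This implies Theorem 3. For (19), the map (17) is affine and its matrix component does not depend on $\omega_0$. Since $\Xi$ is holomorphic in $\xi$, a smaller index in Theorem 1(c) would contradict (20) or (21).

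First we show that $b$ is uniquely determined on the set (4). The $x$-equation is $\omega_0+L_{\omega_0}a=\omega$. Since $a$ is odd, it gives $\omega=\omega_0$ and $a=0$. The terms linear in $\zeta$ give
$$L_{\omega_0}B+(I+B)M_0=(0\oplus Q(\mu))(I+B).$$
Taking the mean shows that $M_0$ and $0\oplus Q(\mu)$ are similar, so $\mu=\mu_0$.

The equations for $b$ can now be solved mode by mode, using (18). For $k\ne0$, the $k$-th Fourier coefficients of its $y_1$- and $z_1'$-components are
$$\frac{\varepsilon e^{-2\rho|k|}}{i\langle k,\omega_0\rangle}\qquad\text{and}\qquad-\frac{\varepsilon e^{-2\rho|k|}}{\varpi_{\mu_0}(\langle k,\omega_0\rangle^2)}.\tag{22}$$
To differentiate these identities, we need sets of positive measure on which (4) holds and the denominators are nearly as small as (4) permits.

### 6.2. An arithmetic lemma

**Lemma 11.** Let $n\ge2$ and $\tau>n-1$. Let $O\subset\mathbb R^n$ be a bounded open box on whose closure $\omega_1\ne0$, and let $0<\eta<1$. Let $\mathcal A$ be the set of $(\omega,\beta)\in O\times[1-\eta,1+\eta]^\nu$ satisfying (4). For small $\gamma$, there is $C$ such that each of the following holds for infinitely many $k$.

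**(i)** The set of $(\omega,\beta)\in\mathcal A$ with $|\langle k,\omega\rangle|\le C|k|^{-\tau}$ has positive measure.

**(ii)** For some $\omega$, the set of $\beta$ with $(\omega,\beta)\in\mathcal A$ and $\max_j|\beta_j-\langle k,\omega\rangle|\le C|k|^{-\tau}$ has positive measure.

*Proof.* We write $l$ for the running index in (4). Uniformly in $\omega\in O$,
$$\sum_{l\ne0,\ |\langle l,\omega\rangle|\le5}|l|^{-\tau}\le C.\tag{23}$$
Indeed, each $(l_2,\dots,l_n)$ allows boundedly many $l_1$, and $\tau>n-1$.

*Proof of (i).* Choose a badly approximable number $\alpha_0$ that equals $\omega_2/\omega_1$ at a point of $O$. Thus $|q'\alpha_0-a'|\ge c_1/q'$ for all integers $a'$ and $q'\ge1$. Let $a/q$ be a convergent of $\alpha_0$ with $q$ large, and put
$$I_q=[a/q+q^{-\tau-1},\ a/q+2q^{-\tau-1}].$$
We claim that, for some $0<c_2\le1$ independent of $q$, a subset of $I_q$ of positive measure satisfies
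$$|q'\alpha-a'|\ge c_2q'^{-\tau}\qquad\text{for all }a'\in\mathbb Z,\ q'\ge1.\tag{24}$$
Put $c_3=\sqrt{c_1/6}$ and let $\alpha\in I_q$.

- If $a'/q'=a/q$, the left side of (24) is at least $q^{-\tau}\ge q'^{-\tau}$.
- If $q'\le c_3q$, it is at least $c_1/q'-3q'/q^2\ge c_1/(2q')$.
- If $c_3q<q'\le q^\tau/4$ and $a'/q'\ne a/q$, it is at least $1/q-2q'q^{-\tau-1}\ge1/(2q)\ge c_3/(2q')$.

For the remaining denominators, take $T=2^jq^\tau/4$ with $j\ge0$. Distinct fractions with $T\le q'<2T$ are at least $(2T)^{-2}$ apart, and each excludes an interval of radius at most $T^{-\tau-1}$. Together they exclude from $I_q$ a set of measure at most $C(T^2|I_q|+1)T^{-\tau-1}$. The sum over $j$ is at most
$$C\big(q^{\tau(1-\tau)}|I_q|+q^{-\tau(\tau+1)}\big)=o(|I_q|),$$
because $\tau>1$. This proves the claim.

Hence a set of pairs $(\omega_1,\omega_2)$ of positive measure in the projection of $O$ has ratio $\omega_2/\omega_1\in I_q$ satisfying (24). For these pairs, $k=(-a,q,0,\dots,0)$ satisfies $|\langle k,\omega\rangle|\le C|k|^{-\tau}$. For small $\gamma$, they also satisfy the conditions (4) with $\kappa=0$ and $l''=(l_3,\dots,l_n)=0$.

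Fix such a pair. A condition with $\kappa=0$ and $l''\ne0$ excludes a set of $(\omega_3,\dots,\omega_n)$ of measure at most $C\gamma|l|^{-\tau}/|l''|$. For given $(l_2,l'')$, at most $C|l''|$ values of $l_1$ exclude anything. The total excluded measure is thus at most $C\gamma$.

For each remaining $\omega$, the conditions with $\kappa\ne0$ exclude a set of $\beta$ of measure at most $C\gamma$, by (23). All these constants are independent of $q$. Fubini's theorem gives (i).

*Proof of (ii).* Put $n'=n-1$. Fix $\omega\in O$ with
$$|\langle l,\omega\rangle|\ge c|l|^{-n'}\qquad(l\neq0).\tag{25}$$
For example, take suitable rational multiples of the elements of a basis of a real number field of degree $n$.

For large $T$, consider the vectors $k$ with $T\le|k|\le C_1T$ and $|\langle k,\omega\rangle-1|\le\eta/2$. For a suitable $C_1$ there are at least $cT^{n'}$ of them, by equidistribution of the multiples of $\omega_2$ modulo $\omega_1$. Call such a $k$ *good* if
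$$|\langle l+\iota k,\omega\rangle|\ge2\gamma|l|^{-\tau}\qquad\text{whenever }\iota\in\{0,\pm1,\pm2\},\ l\ne0,\ l+\iota k\ne0.\tag{26}$$
For small $\gamma$, (25) implies (26) when $\iota=0$ or $|l|\ge T$.

Fix $\iota\ne0$ and $0<|l|<T$. If some $k$ violates (26), then $|\langle l,\omega\rangle|\le5$ and, by (25), $\gamma|l|^{-\tau}T^{n'}\ge c$. The numbers $\langle k,\omega\rangle$ are at least $cT^{-n'}$ apart. Hence at most $C\gamma|l|^{-\tau}T^{n'}$ vectors $k$ violate this condition. By (23), at most $C\gamma T^{n'}$ vectors are not good. For small $\gamma$, a good $k$ therefore exists for every large $T$.

Fix a good $k$, put $r=T^{-\tau}$, and let
$$\beta_j=\langle k,\omega\rangle+rx_j,\qquad x\in[1,2]^\nu.$$
With $\iota=\sum_j\kappa_j$ and $l'=l+\iota k$, the divisor in (4) is $\langle l',\omega\rangle+r\langle\kappa,x\rangle$. The conditions with $\kappa=0$ hold by (26). For $\kappa\ne0$ there are three cases.

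- **$l'=0$.** Then $\iota\ne0$. Since $|\kappa|\le2$, the nonzero entries of $\kappa$ have the same sign. The divisor has modulus at least $r\ge|l|^{-\tau}$.
- **$|\langle l',\omega\rangle|\ge8r$.** The divisor has modulus at least $\frac12|\langle l',\omega\rangle|\ge\gamma|l|^{-\tau}$, by (26).
- **$0<|\langle l',\omega\rangle|<8r$.** By (25), $|l'|\ge T_1:=(c/(8r))^{1/n'}$. Since $T_1/T\to\infty$, we have $|l|\ge|l'|/2$ for large $T$. For $T'\ge T_1$, (25) shows that at most $CrT'^{n'}$ such vectors satisfy $T'\le|l'|<2T'$. Each excludes a set of $x$ of measure at most $CT'^{-\tau}/r$.

Summing the last case over $T'=2^jT_1$, the excluded measure is at most $CT_1^{n'-\tau}$, which tends to zero as $T\to\infty$. This proves (ii). ∎

### 6.3. Conclusion

Define $\mu(\beta)$ by $\varpi_{\mu(\beta)}(t)=\prod_j(t-\beta_j^2)$. Then $Q(\mu(\beta))$ has eigenvalues $\pm i\beta_j$. The map $\beta\mapsto\mu(\beta)$ is a local diffeomorphism outside a null set, so it sends sets of positive measure to sets of positive measure. Choose $O$ and $\eta$ in Lemma 11 so that $(\omega,\mu(\beta))\in\Gamma$ throughout.

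Two smooth functions that agree on a measurable set have the same derivatives of all orders at almost every point of that set. We may therefore differentiate (22) at almost every point of the sets given by Lemma 11. In case (ii) we differentiate only in $\mu_0$.

For $k$ as in (i), choose $i$ with $|k_i|\ge|k|/n$. Differentiate the first expression in (22) $j=|k|$ times in $\omega_{0,i}$. The hypothesis of (20) gives
$$C^{j+1}j!^s\ \ge\ \frac{\varepsilon e^{-2\rho j}\,j!\,|k_i|^j}{|\langle k,\omega_0\rangle|^{j+1}}\ \ge\ \varepsilon c^{j+1}j!\,j^{(\tau+1)j}\ \ge\ \varepsilon c^{j+1}j!^{\tau+2}.$$
This holds for infinitely many $j$, so $s\ge\tau+2$.

For $k$ as in (ii), we have $|\varpi_{\mu_0}(\langle k,\omega_0\rangle^2)|\le C|k|^{-\nu\tau}$. Differentiate the second expression in (22) $j=|k|$ times in $\mu_{0,1}$. Since $\partial_{\mu_1}\varpi_\mu=1$, the hypothesis of (21) gives
$$C^{j+1}j!^{s'}\ \ge\ \frac{\varepsilon e^{-2\rho j}\,j!}{|\varpi_{\mu_0}(\langle k,\omega_0\rangle^2)|^{j+1}}\ \ge\ \varepsilon c^{j+1}j!^{\nu\tau+1}.$$
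Hence $s'\ge\nu\tau+1$. This proves (20), (21) and Theorem 3. ∎

## References

1. A. Bounemoura, *Some remarks on the classical KAM theorem, following Pöschel*, arXiv:2006.04453.
2. H. W. Broer, M.-C. Ciocci, H. Hanßmann, A. Vanderbauwhede, *Quasi-periodic stability of normally resonant tori*, Physica D 238 (2009).
3. H. W. Broer, H. Hanßmann, F. Wagener, *Parametrised KAM theory, an overview*, Regul. Chaotic Dyn. 30 (2025).
4. H. Hanßmann, *Quasi-periodic bifurcations in reversible systems*, Regul. Chaotic Dyn. 16 (2011).
5. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
6. J. Moser, *Convergent series expansions for quasi-periodic motions*, Math. Ann. 169 (1967).
7. A. I. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. 48 (1984).
8. G. Popov, *KAM theorem for Gevrey Hamiltonians*, Ergodic Theory Dynam. Systems 24 (2004); arXiv:math/0305264.
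9. J. Pöschel, *Nekhoroshev estimates for quasi-convex Hamiltonian systems*, Math. Z. 213 (1993).
10. J. Pöschel, *A lecture on the classical KAM theorem*, Proc. Sympos. Pure Math. 69 (2001).
11. H. Rüssmann, *Invariant tori in non-degenerate nearly integrable Hamiltonian systems*, Regul. Chaotic Dyn. 6 (2001).
12. M. B. Sevryuk, *Whitney smooth families of invariant tori within the reversible context 2 of KAM theory*, Regul. Chaotic Dyn. 21 (2016); arXiv:1605.02586.
13. M. B. Sevryuk, *Herman's approach to quasi-periodic perturbations in the reversible KAM context 2*, arXiv:1612.07653.
14. M. B. Sevryuk, *Partial preservation of frequencies and Floquet exponents of invariant tori in the reversible KAM context 2*, arXiv:1709.02333.
15. F. Wagener, *A note on Gevrey regular KAM theory and the inverse approximation lemma*, Dyn. Syst. 18 (2003).
16. F. Wagener, *A parametrised version of Moser's modifying terms theorem*, Discrete Contin. Dyn. Syst. Ser. S 3 (2010).
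17. X. Wang, J. Xu, *Gevrey-smoothness of invariant tori for analytic reversible systems under Rüssmann's non-degeneracy condition*, Discrete Contin. Dyn. Syst. 25 (2009).
18. D. Zhang, R. Cheng, *Gevrey regularity of invariant curves of analytic reversible mappings*, Adv. Difference Equ. (2010), Article 324378.
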